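\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Heat kernels of symmetric non-local Dirichlet forms with arbitrary additive coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided heat kernel estimates for symmetric jump processes whose jumping kernel is comparable to $(a(x)+a(y))|x-y|^{-d-\alpha}$, $0<\alpha<2$, and for their analogues of mixed order on doubling spaces. Here $a$ is any positive measurable function for which test functions have finite energy. The estimates are explicit, hold for all times, and have constants independent of $a$. They yield two-sided Green function estimates and a necessary and sufficient condition for recurrence of direct products of such processes.
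\end{abstract}

\section{Introduction}

This paper determines, up to constant factors in size and in time, the heat kernel of a symmetric non-local Dirichlet form with jumping kernel
\begin{equation}\label{eq:model}
J(x,y)\asymp\frac{a(x)+a(y)}{|x-y|^{d+\alpha}},\qquad 0<\alpha<2.
\end{equation}
The coefficient $a$ may be unbounded and degenerate in any way and on any scale. We assume only that it is positive and that $\int a(y)(1+|y|)^{-d-\alpha}\,\dd y<\infty$, which is necessary for the form to be finite on test functions.

Forms with coefficients of the type $a(x)+a(y)$ are a standard model for studying how coefficients affect the global behavior of a jump process. Conservativeness, recurrence and compactness of the semigroup were investigated in \cite{SU14}, \cite{OU15} and \cite{SW20}, respectively. Shiozawa \cite{S21} obtained transience criteria by the Lyapunov method and characterized recurrence when the coefficients are comparable to powers of $1+|x|$. For direct products he gave a sufficient condition for transience. All these properties are encoded in the heat kernel, and it is natural to ask for the heat kernel itself.

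When $a\asymp1$, the answer is $t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$, by Bass--Levin \cite{BL02} on ${\mathbb Z}^d$ and Chen--Kumagai \cite{CK03} on $d$-sets. This theory has been extended to mixed orders and general spaces (\cite{CK08,CKW21,GHH18,M26}). Much less is known without uniform ellipticity. Chen--Kumagai--Wang \cite{CKW20} showed that the same estimate holds for large times if the conductances satisfy uniform averaged bounds on large scales. Cho--Kim--Song--Vondra\v{c}ek \cite{CKSV22,CKSV26} obtained sharp estimates for kernels which decay or blow up at a prescribed rate at the boundary of a domain. They discovered in \cite{CKSV22} that paths with two big jumps can then dominate. These works concern other classes of kernels. We know of no earlier result that allows an arbitrary coefficient in \eqref{eq:model}.

Our main result (Theorem \ref{thm:main}) states that
$$C^{-1}H_{Ct}(x,y)\le p_t(x,y)\le CH_{t/C}(x,y)\qquad\text{for all }t>0,$$
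where $H_t$ is an explicit expression in integrals of $a$ over balls and $C$ does not depend on $a$. We prove it on doubling spaces, so that it also covers long range random walks on ${\mathbb Z}^d$. We deduce Green function estimates (Corollary \ref{cor:green}) and an exact recurrence test for direct products (Corollary \ref{cor:product}). If the averages of $a$ do not grow too quickly with the radius, the estimate for \eqref{eq:model} becomes
$$p_t(x,y)\asymp t\int_{\R^d}\frac{\rho_t(z)^{\alpha}\,a(z)\,\dd z}{(\rho_t(z)+|x-z|)^{d+\alpha}(\rho_t(z)+|y-z|)^{d+\alpha}},$$
where $\rho_t(z)$ is the distance typically traveled from $z$ in time $t$ (Corollary \ref{cor:regular}).

We point out two limits of scope. The estimates are almost everywhere statements, and we do not discuss continuity. Also, \cite{S21} allows different coefficients for the small and big jumps, whereas we use one. An unrelated, arbitrary coefficient for the small jumps would bring in general short range networks.

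The usual proofs of heat kernel bounds start from a Nash or Faber--Krahn inequality and a pointwise bound on the tail of $J$. Here the tail need not be locally bounded and $a$ has no lower bound, so we proceed differently. We decompose paths according to their largest jump (Lemma \ref{lem:largest}). This is Meyer's decomposition (\cite{Me75}; see \cite{BGK09} for its use with heat kernels), performed on all scales at once. The resulting formula resembles the one for ultrametric spaces in \cite{BGPW14}. It reduces the problem to two estimates for the process killed at its first jump of level above $r$. First, this process travels a distance of order $r$ at most, whatever $a$ is (Proposition \ref{prop:local}). Second, the expected integral of $a$ along its path satisfies a nonlinear recursion over the scales, which can be solved up to constants (Proposition \ref{prop:af} and Lemma \ref{lem:af-lower}).

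Section \ref{sect:pre} describes the setting and the decomposition. Section \ref{sect:hk} contains the main theorem, its proof and the applications. The proof of Proposition \ref{prop:af} is deferred to Section \ref{sect:af}.

\section{Preliminaries}\label{sect:pre}

We refer to \cite{FOT11} for the general theory of Dirichlet forms.

\subsection{Analytic part}

Let $M$ be a metric space with at least two points whose balls are relatively compact, and let $m$ be a Radon measure on $M$ with full support. We write $|x-y|$ for the distance, $B(x,r)$ for the open ball, $V(x,r)=m(B(x,r))$ and $(f,g)=\int fg\,\dd m$. Let $\phi:(0,\infty)\to(0,\infty)$ be increasing, let $a:M\to(0,\infty)$ be Borel measurable, and put
$$j(x,r)=\frac1{V(x,r)\phi(r)},\qquad \mu(\dd x)=a(x)\,m(\dd x).$$
Let $J$ be a symmetric Borel function on $M\times M$. The following is assumed throughout.

\begin{assum}\label{assum}
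There are $C_0\ge1$, $\delta>0$ and $0<\alpha_1\le\alpha_2<2$ such that for $x\in M$ and $0<r\le R$:
\begin{enumerate}
\item[{\rm (i)}] $V(x,2r)\le C_0V(x,r)$, and $V(x,R)\ge C_0^{-1}(R/r)^{\delta}V(x,r)$ if $B(x,r)\ne\{x\}$;
\item[{\rm (ii)}] $C_0^{-1}(R/r)^{\alpha_1}\le\phi(R)/\phi(r)\le C_0(R/r)^{\alpha_2}$;
\item[{\rm (iii)}] $C_0^{-1}J(x,y)\le(a(x)+a(y))\,j(x,|x-y|)\le C_0J(x,y)$ for $y\ne x$;
\item[{\rm (iv)}] $\int j(x,1+|x-y|)\,\mu(\dd y)<\infty$.
\end{enumerate}
\end{assum}

Given (i)--(iii), condition (iv) says exactly that
$$\E(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))J(x,y)\,m(\dd x)m(\dd y)$$
is finite on the compactly supported Lipschitz functions. The closure $(\E,\F)$ is a regular Dirichlet form on $L^2(M;m)$. We denote its semigroup by $\{P_t\}_{t>0}$.

Fix an integer $k\ge2$. The reader may take $k=2$; a larger value is used only in Corollary \ref{cor:regular}. Unless stated otherwise, the positive constants $c,C$ and those implied by $\asymp$ depend only on $C_0,\delta,\alpha_1,\alpha_2,k$. Let $\D=\{2^i: i\in{\mathbb Z}\}$. \emph{All sums over radii run over $\D$.} For $r,R\in\D$ and $t\in(0,\infty]$, define
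\begin{gather*}
\Lambda(x,r)=\sum_{s\ge r}j(x,s)\mu(B(x,s)),\qquad T_t(x,r)=\frac1{t^{-1}+\Lambda(x,r)},\\
\eps_t(x,r)=T_t(x,r)j(x,r)\mu(B(x,r)),\qquad \Phi_t(x,R)=\sum_{r\le R}\eps_t(x,r)^k\phi(r),\\
S_t(x,r)=T_t(x,r)j(x,r)\int_{B(x,r)}\Phi_t(z,r)\,\mu(\dd z),\qquad A_t(x,R)=\sum_{r\le R}S_t(x,r).
\end{gather*}
One should think of $\Lambda(x,r)$ as the rate of leaving $B(x,r)$, and of $A_t(x,r)$ as the expected integral of $a$ along the path until time $t$ or the exit time, whichever comes first. If $a\equiv1$, then $\Lambda(x,r)\asymp1/\phi(r)$ and $A_t(x,r)\asymp t\wedge\phi(r)$.

Fix $\nu\ge1$ such that $j(x,r)\le C(R/r)^{\nu}j(x,R)$ for $r\le R$. We call a Borel function $w>0$ \emph{$r$-moderate} if
$$w(y)\le C_w(1+|x-y|/r)^{n_w}w(x),\qquad x,y\in M,$$
for some $C_w,n_w\ge0$. Constants in estimates involving $w$ may depend on $C_w$ and $n_w$. Products and real powers of $r$-moderate functions are $r$-moderate, and an $R$-moderate function is $r$-moderate for $r\le R$.

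By the Fubini theorem,
\begin{equation}\label{eq:lambda}
\Lambda(x,r)\asymp\int j(x,r+|x-y|)\,\mu(\dd y)\asymp\int j(y,r+|x-y|)\,\mu(\dd y).
\end{equation}
Hence $\Lambda(x,r)\downarrow0$ as $r\to\infty$. Moreover, $V(\cdot,r)$, $j(\cdot,r)$, $\Lambda(\cdot,r)$ and $T_t(\cdot,r)$ are $r$-moderate with uniform constants, and each changes by a bounded factor when $r$ is doubled. We use these facts freely. They give $\eps_t(x,r)\le C\eps_t(z,2r)$ for $z\in B(x,r)$, so that $S_t(x,2r)\ge c\,\eps_t(x,r)^{k+1}\phi(r)$. Since $\eps_t\le1\wedge t\Lambda$, we get
\begin{equation}\label{eq:A}
c\sum_{r\le R/2}\eps_t(x,r)^{k+1}\phi(r)\le A_t(x,R)\le C\sum_{r\le R}\eps_t(x,r)\phi(r)\le C\phi(R).
\end{equation}
Finally, by definition,
\begin{equation}\label{eq:A-time}
A_t\le A_{bt}\le b^{k+1}A_t,\qquad b\ge1.
\end{equation}

\subsection{Probabilistic part}

For $r\in\D$ let $n_r(x,y)=(j(x,r)+j(y,r))\one_{\{|x-y|<r\}}$. Put $N_r=Jn_r/\sum_sn_s$ off the diagonal and $N_r(x,x)=a(x)j(x,r)$. Then $N_r$ is symmetric and
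\begin{equation}\label{eq:N}
J=\sum_rN_r\ \text{ off the diagonal},\qquad N_r(x,y)\asymp(a(x)+a(y))j(x,r)\one_{\{|x-y|<r\}}.
\end{equation}
Nothing else about this decomposition will be used. We regard $N_r$ as the rate of jumps of \emph{level} $r$, and also as an integral operator with respect to $m$. Let
\begin{equation}\label{eq:W}
J^r=\sum_{s\le r}N_s,\qquad W_r=\sum_{s>r}N_s1\asymp\frac{a}{\phi(r)}+\Lambda(\cdot,r).
\end{equation}
Define the form $\Q^r$ in the same way as $\E$, with $J^r$ in place of $J$, and put
$$\E^r(u,v)=\Q^r(u,v)+(W_ru,v).$$
The Hunt process $(X_t,\bP_x^r)$ of $\E^r$ is that of $\Q^r$ killed at rate $W_r$ (\cite[Section 6.1]{FOT11}). Its jumps have length less than $r$. Let $\zeta$ be its lifetime and $\sigma_U=\inf\{t>0: X_t\in M\setminus U\}$.

For an open set $U$, let $P_t^{r,U}(x,\dd z)$ be the transition function of the part process on $U$, and let $G_\lambda^{r,U}=\int_0^\infty e^{-\lambda t}P_t^{r,U}\,\dd t$ for $\lambda\ge0$. We omit $U$ if $U=M$, omit $\lambda$ if $\lambda=0$, and let $r=\infty$ refer to $\E$. The description by killing gives, quasi everywhere (q.e.),
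\begin{equation}\label{eq:mass}
G_\lambda^r(\lambda+W_r)\le1,\qquad\text{and hence}\quad G^ra\le C\phi(r).
\end{equation}
Unless stated otherwise, relations involving these kernels hold $m$-a.e.\ for each fixed time. By the Fubini theorem, they may be used under time integrals.

\begin{lem}\label{lem:largest}
Let $U$ be a ball or $M$, and let $R\in\D\cup\{\infty\}$. Then $P_t^{R,U}$ has the density
\begin{equation}\label{eq:largest}
p_t^{R,U}(x,y)=\sum_{r\le R}\int_0^t\dd\tau\iint P_\tau^{r/2,U}(x,\dd z)\,N_r(z,z')\,P_{t-\tau}^{r,U}(y,\dd z').
\end{equation}
It increases to the density $p_t$ of $P_t$ as $R\uparrow\infty$ and $U\uparrow M$.
\end{lem}

\begin{proof}
By monotone convergence it suffices to treat a ball $U$. Here constants may depend on $U$, $r$ and $a$. Let $\|u\|_*^2=\int u^2(1+a)\,\dd m$. For Lipschitz functions compactly supported in $U$,
$$\E^r(u,v)=\E(u,v)+\sum_{s>r}(N_su,v).$$
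By \eqref{eq:N}, the last form is bounded with respect to $\|\cdot\|_*$, and its norm tends to $0$ as $r\to\infty$. We have $\E^r(u,u)\ge c\|u\|_*^2$ by \eqref{eq:W}. Since $m(M\setminus U)>0$, the jumps out of $U$ also give $\E(u,u)\ge c\|u\|_*^2$. Thus the parts on $U$ of all these forms have a common domain $\F_U$, on which they define equivalent Hilbert norms, and $P_t^{r,U}\to P_t^{\infty,U}$ strongly as $r\to\infty$. If $|f|\le C(1+a)$ on $U$, then $u=G_\lambda^{r,U}f$ is the solution in $\F_U$ of $\E^r(u,v)+\lambda(u,v)=(f,v)$, $v\in\F_U$, and it is bounded by \eqref{eq:mass}. Consequently,
\begin{equation}\label{eq:resolvent}
G_\lambda^{r,U}=G_\lambda^{r/2,U}+G_\lambda^{r/2,U}N_rG_\lambda^{r,U}.
\end{equation}
By the uniqueness of Laplace transforms, for bounded $f,g\ge0$ on $U$,
$$(f,P_t^{r,U}g)-(f,P_t^{r/2,U}g)=\int_0^t(P_\tau^{r/2,U}f,N_rP_{t-\tau}^{r,U}g)\,\dd\tau.$$
This holds for every $t$, because the right side is a convolution of two functions in $L^2((0,\infty);\F_U)$ and is therefore continuous.

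We sum over $r\le R$. It remains to see that $P_t^{r,U}\to0$ strongly as $r\to0$. If $0\le g\le(a\wedge1)\one_U$, then $t(g,P_t^{r,U}g)\le(g,G^ra)\le C\phi(r)\|g\|_1\to0$, with $C$ as in \eqref{eq:mass}. Such functions $g$ span a dense subspace of $L^2(U;m)$ because $a>0$.
\end{proof}

\section{Heat kernel estimates}\label{sect:hk}

\subsection{Main result}

For $t>0$ and $x\ne y$, let
\begin{equation}\label{eq:H}
H_t(x,y)=\sum_{r>|x-y|}\frac{A_t(x,r)+A_t(y,r)}{V(x,r)\phi(r)}\,e^{-t\Lambda(x,r)}.
\end{equation}

\begin{thm}\label{thm:main}
Under Assumption {\rm\ref{assum}}, $(\E,\F)$ is conservative and has a heat kernel $p_t(x,y)$. There is $C=C(C_0,\delta,\alpha_1,\alpha_2,k)\ge1$ such that for every $t>0$ and almost every $(x,y)$ with $x\ne y$,
$$C^{-1}H_{Ct}(x,y)\le p_t(x,y)\le C\,H_{t/C}(x,y).$$
\end{thm}

For $a\equiv1$ this is the known estimate $p_t(x,y)\asymp V(x,\phi^{-1}(t))^{-1}\wedge tj(x,|x-y|)$. Note that $H_{bt}\le b^{k+1}H_t$ for $b\ge1$ by \eqref{eq:A-time}, so constants obtained in different parts of the proof can be merged.

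\subsection{Small jump part}

\begin{prop}\label{prop:local}
For each $r\in\D$ we have $G^rW_r=1$ a.e., and for q.e.\ $x$,
$$\bP_x^r\Big(\sup_{t<\zeta}|X_t-x|\ge R\Big)\le Ce^{-cR/r},\qquad R>0.$$
\end{prop}

\begin{proof}
Let $U=B(x_0,R)$, $\psi(x)=(R-|x-x_0|)_+$ and $v_r=G^{r,U}(W_r\psi)-\psi$. Then $v_r$ is a bounded element of $\F_U$, and
\begin{equation}\label{eq:v}
\E^r(v_r,f)=-\Q^r(\psi,f),\qquad f\in\F_U.
\end{equation}
We will show that $|v_r|\le Cr$, first on average and then pointwise.

\emph{Step 1.} We use an exponential weight, as in \cite{D89}. Since $\alpha_2<2$,
$$\int|x-y|^2\frac{a(x)}{a(x)+a(y)}J^r(x,y)\,m(\dd y)\le Ca(x)\sum_{s\le r}\frac{s^2}{\phi(s)}\le\frac{Cr^2a(x)}{\phi(r)}.$$
Inserting the factor $2a(x)/(a(x)+a(y))$ does not change the integral of a symmetric function of $(x,y)$. Using $u(y)^2\le2u(x)^2+2(u(x)-u(y))^2$ and \eqref{eq:W}, we therefore obtain
\begin{equation}\label{eq:key}
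\iint(u(x)^2+u(y)^2)\frac{|x-y|^2}{r^2}J^r(x,y)\,\dd m\,\dd m\le C\E^r(u,u),\qquad u\in\F_U.
\end{equation}

Fix $z\in M$ and $\theta\in(0,1)$. Let $\eta(x)=e^{-\theta|x-z|/r}$ and $u=v_r\eta$. For $|x-y|<r$ we have $|\eta(x)-\eta(y)|\le C\theta r^{-1}|x-y|(\eta(x)\wedge\eta(y))$. By \eqref{eq:v} and \eqref{eq:key},
\begin{align*}
\E^r(u,u)&=\E^r(v_r,v_r\eta^2)+\frac12\iint v_r(x)v_r(y)(\eta(x)-\eta(y))^2J^r\,\dd m\,\dd m\\
&\le|\Q^r(\psi,u\eta)|+C\theta^2\E^r(u,u).
\end{align*}
Fix $\theta$ with $C\theta^2\le1/2$. Since $\psi$ is $1$-Lipschitz,
$$|\Q^r(\psi,u\eta)|\le C\iint\eta(x)|x-y|\Big(|u(x)-u(y)|+|u(y)|\frac{|x-y|}r\Big)J^r\,\dd m\,\dd m.$$
The Schwarz inequality and \eqref{eq:key} now give
$$\E^r(u,u)\le C\iint\eta(x)^2|x-y|^2J^r\,\dd m\,\dd m\le\frac{Cr^2}{\phi(r)}\int\eta^2\,\dd\mu\le Cr^2V(z,r)\Lambda(z,r).$$
Here we used $\eta(x)\asymp\eta(y)$ for $|x-y|<r$, and then \eqref{eq:lambda}. Since also $\int_{B(z,r)}W_r\,\dd m\le CV(z,r)\Lambda(z,r)$, it follows that
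\begin{equation}\label{eq:average}
\int_{B(z,r)}|v_r|W_r\,\dd m\le CrV(z,r)\Lambda(z,r).
\end{equation}

\emph{Step 2.} By \eqref{eq:N} and \eqref{eq:W},
$$N_r(z,z')\le C\,\frac{W_r(z)W_r(z')}{V(z,r)\Lambda(z,r)}\one_{\{|z-z'|<r\}}.$$
Thus \eqref{eq:average} yields the pointwise bound $|N_rv_r|\le CrW_r$. From \eqref{eq:resolvent} and $W_{r/2}=W_r+N_r1$,
$$v_r-v_{r/2}=G^{r/2,U}\big(N_rv_r+N_r\psi-\psi N_r1\big).$$
The function in parentheses is at most $CrW_{r/2}$ in absolute value, so $|v_r-v_{r/2}|\le Cr$ by \eqref{eq:mass}. Moreover, \eqref{eq:v} gives $\E^r(v_r,v_r)\le\E(\psi,\psi)$, whence $\int v_r^2\,\dd\mu\le C\phi(r)\E(\psi,\psi)\to0$ as $r\to0$. Summing over the scales, we get $|v_r|\le Cr$ a.e.

\emph{Step 3.} Since $RG^{r,U}W_r\ge\psi+v_r$, we have for a.e.\ $x\in U$,
$$\bP_x^r(\sigma_U<\infty)\le1-G^{r,U}W_r(x)\le\frac{|x-x_0|+Cr}{R}.$$
Letting $R\to\infty$ gives $G^rW_r=1$. Taking $R=C_1r$ with $C_1$ large gives $\bP_x^r(\sigma_U<\infty)\le1/2$ a.e.\ on $B(x_0,r)$, and hence q.e.\ there by fine continuity. Let $x_0$ run through a countable dense set and remove a properly exceptional set. As the jumps are shorter than $r$, the strong Markov property yields $\bP_x^r(\sup_{t<\zeta}|X_t-x|>n(C_1+2)r)\le2^{-n}$ for all $n\ge1$.
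\end{proof}

\begin{lem}\label{lem:weight}
Outside a fixed null set, for all $r\in\D$, $t>0$ and $r$-moderate $w$,
$$P_t^rw\le Cw,\qquad G_{1/t}^r(aw)\le C\phi(r)w,\qquad G_{1/t}^rw\le CT_t(\cdot,r)w.$$
\end{lem}

\begin{proof}
Let $\lambda=1/t$ and $B=B(x,R)$. Both $P_t^r\one_{B^c}(x)$ and $G_\lambda^r((\lambda+W_r)\one_{B^c})(x)$ are at most $\bP_x^r(\sigma_B<\infty)\le Ce^{-cR/r}$. For the latter we use \eqref{eq:mass} and the strong Markov property. Summing over annuli, we get $P_t^rw\le Cw$ and $G_\lambda^r((\lambda+W_r)w)\le Cw$. Now note that $a\le C\phi(r)W_r$, that $1\le C(\lambda+W_r)T_t(\cdot,r)$, and that $T_t(\cdot,r)w$ is $r$-moderate.
\end{proof}

The second inequality of the lemma has the following refinement. Put
$$A_t^*(x,R)=\sum_{i=0}^\infty2^{-(\nu+1)i}A_t(x,2^iR).$$

\begin{prop}\label{prop:af}
If $R\in\D$, $t>0$ and $w$ is $R$-moderate, then $G_{1/t}^R(aw)\le CwA_t^*(\cdot,R)$.
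\end{prop}

We prove this in Section \ref{sect:af}, using only Section \ref{sect:pre} and Lemma \ref{lem:weight}.

\subsection{Upper bound}

Let $\bar H_t(x,y)$ be the sum \eqref{eq:H} without the exponential factors, and let
$$\omega_r(x,y)=(1+|x-y|/r)^{-3\nu-1}.$$

\begin{lem}\label{lem:upper}
We have $p_t(x,y)\le C\bar H_t(x,y)$ for a.e.\ $(x,y)$ with $x\ne y$.
\end{lem}

\begin{proof}
In \eqref{eq:largest} we replace $P^{r/2}$ by $P^r$ and split $N_r(z,z')$ by \eqref{eq:N} into a part with $a(z)j(z,r)$ and a part with $a(z')j(z',r)$. By symmetry it suffices to treat the first. Lemma \ref{lem:weight} gives $P_{t-\tau}^r(y,B(z,r))\le C\omega_r(z,y)$. Thus, by Proposition \ref{prop:af}, this part is at most
\begin{align*}
C\sum_rG_{1/t}^r\big(a\,j(\cdot,r)\omega_r(\cdot,y)\big)(x)&\le C\sum_r\omega_r(x,y)j(x,r)A_t^*(x,r)\\
&\le C\sum_r\omega_r(x,y)j(x,r)A_t(x,r).
\end{align*}
The last step uses $\omega_r\le\omega_{2^ir}$ and $j(x,r)\le C2^{\nu i}j(x,2^ir)$. Let $D$ be the least element of $\D$ exceeding $|x-y|$. A term with $r<D$ is at most $C(r/D)j(x,D)A_t(x,D)$, and the assertion follows.
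\end{proof}

\begin{lem}\label{lem:near}
Let $D,L\in\D$ and $0<|x-y|<D$. If $t\Lambda(x,D)\ge1$ and $\Lambda(x,L)\le\Lambda(x,D)/2$, then
$$\sum_{R\ge L}\frac{e^{-2t\Lambda(x,R)}}{V(x,R)}\le CH_t(x,y).$$
\end{lem}

\begin{proof}
We omit $x$ from the notation. Let $\ell(r)=t^{-1}+\Lambda(r)$, so that $\eps_t(r)=1-\ell(2r)/\ell(r)$. Fix $R\ge L$. By assumption $\ell(D)\ge\frac43\ell(R)$. Let $R'\in[D,R)$ be the largest element of $\D$ with $\ell(R')\ge\frac43\ell(R)$. Then
$$\sum_{R'\le r<R}\eps_t(r)\ge\frac{\ell(R')-\ell(R)}{\ell(R')}\ge\frac14,$$
and so $\sum_{R'\le r<R}\eps_t(r)^{k+1}(R/r)^{\delta/2}\ge c$ by the H\"older inequality. For these $r$ we have $t\Lambda(2r)\le2+2t\Lambda(R)$ and $V(R)\ge c(R/r)^\delta V(r)$. Hence
$$\frac{e^{-2t\Lambda(R)}}{V(R)}\le C\sum_{D\le r<R}\Big(\frac rR\Big)^{\delta/2}\frac{\eps_t(r)^{k+1}}{V(r)}e^{-t\Lambda(2r)}.$$
Sum over $R$ and use $\eps_t(r)^{k+1}/V(r)\le CA_t(2r)j(2r)$, which follows from \eqref{eq:A}.
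\end{proof}

\begin{proof}[Proof of the upper bound in Theorem {\rm\ref{thm:main}}]
Fix $x_0\in M$ and $D\in\D$, and consider $x,y\in B(x_0,2D)$ with $D/2\le|x-y|<D$. Countably many such sets cover the complement of the diagonal. Write $U_R=B(x_0,R)$, $V(R)=V(x_0,R)$ and $\Lambda(R)=\Lambda(x_0,R)$. Let $L\ge4D$ be the least element of $\D$ with $\Lambda(L)\le c_*\Lambda(D)$, where the constant $c_*$ is so small that this forces $\Lambda(x,L)\le\Lambda(x,D)/2$. Then $\Lambda(L)\asymp\Lambda(D)$. We claim that
\begin{align}
p_t^{L,U_L}(x,y)&\le Ce^{-ct\Lambda(D)}\bar H_t(x,y),\label{eq:inner}\\
p_t^{2R,U_{2R}}(x,y)-p_t^{R,U_R}(x,y)&\le CV(R)^{-1}e^{-ct\Lambda(R)},\qquad R\ge L.\label{eq:outer}
\end{align}
These imply the result. Indeed, the right side of \eqref{eq:inner} is at most $CH_{t/C}(x,y)$ by \eqref{eq:A-time}. So is the sum of \eqref{eq:outer} over $R\ge L$, by Lemma \ref{lem:near}, provided that $t\Lambda(D)$ exceeds a large constant. If it does not, then $\bar H_t\le CH_t$ and Lemma \ref{lem:upper} suffices.

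To prove \eqref{eq:inner}, halve the kernels $N_s$ with $s>L$. The new family satisfies \eqref{eq:N} with a new kernel $\hat J\asymp J$, so Lemma \ref{lem:upper} applies to its heat kernel $\hat p_t$. The form $\Q^L$ is unchanged and $W_L$ is halved. Since $W_L\ge c\Lambda(D)$ on $U_L$,
$$p_t^{L,U_L}\le e^{-ct\Lambda(D)}\hat p_t^{L,U_L}\le e^{-ct\Lambda(D)}\hat p_t,$$
and \eqref{eq:inner} follows.

To prove \eqref{eq:outer}, let $s\le2R$ and $\tau_0\ge0$. For a family of kernels $K=(K_\tau)_{\tau>0}$, put
$$\Theta(K,\tau_0)=\sup_{\tau>\tau_0}K_\tau1+\frac1{\phi(s)}\int_{\tau_0}^\infty K_\tau a\,\dd\tau.$$
Since $W_s\ge c\Lambda(R)$ on $U_{2R}$, \eqref{eq:mass} gives
$$\Theta(P^{s,U_{2R}},\tau_0)\le CP_{\tau_0}^{s,U_{2R}}1\le Ce^{-c\tau_0\Lambda(R)}.$$
The same bound holds for the smaller kernels $P^{s,U_R}$ and $\Delta^s=P^{s,U_{2R}}-P^{s,U_R}$. On $U_{R/2}$, which contains $x$ and $y$, the strong Markov property and Proposition \ref{prop:local} also give $\Theta(\Delta^s,\tau_0)\le C\bP_\cdot^s(\sigma_{U_R}<\infty)\le Ce^{-cR/s}$. Taking the geometric mean,
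$$\Theta(\Delta^s,\tau_0)\le Ce^{-cR/s-c\tau_0\Lambda(R)}\quad\text{on }U_{R/2}.$$
Now subtract the two expressions \eqref{eq:largest}. There remain the term with $r=2R$ and, for each $r\le R$, two terms containing $\Delta^{r/2}$ or $\Delta^r$. On $U_{2R}\times U_{2R}$,
$$N_r(z,z')\le C\Big(\frac Rr\Big)^\nu\frac{a(z)+a(z')}{V(R)\phi(r)}.$$
In each term we integrate in time the factor that carries $a$, and bound the other factor by its supremum. One of $\tau$ and $t-\tau$ is at least $t/2$. Hence the difference is at most
$$CV(R)^{-1}e^{-ct\Lambda(R)}\sum_{r\le2R}(R/r)^\nu e^{-cR/r},$$
which proves \eqref{eq:outer}.
\end{proof}

\subsection{Lower bound}

\begin{lem}\label{lem:short}
The form $(\E,\F)$ is conservative. There is $c_0>0$ such that for $r\in\D$, $t>0$ and a.e.\ $x$ with $t\Lambda(x,r)\le c_0$, we have $P_t^r(x,B(x,r))\ge1/2$.
\end{lem}

\begin{proof}
Since $G^rW_r=1$, we have $1-P_t^r1=\int_0^tP_\tau^rW_r\,\dd\tau$. Let $\theta\in\D$, $\theta<1$. By \eqref{eq:A}, $A_t(x,R)\le C\phi(\theta r)+Ct\Lambda(x,\theta r)\phi(R)$ for $R\ge r$. Hence \eqref{eq:W}, Lemma \ref{lem:weight} and Proposition \ref{prop:af} give
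$$1-P_t^r1(x)\le Ct\Lambda(x,r)+C\frac{A_t^*(x,r)}{\phi(r)}\le C\theta^{\alpha_1}+Ct\Lambda(x,\theta r).$$
Letting $r\to\infty$ and then $\theta\to0$, we get $P_t1=1$. Next, by Proposition \ref{prop:local} and the same inequality with $\theta r$ in place of $r$,
$$P_t^r(x,B(x,r))\ge P_t^{\theta r}1(x)-Ce^{-c/\theta}\ge1-C\theta^{\alpha_1}-Ce^{-c/\theta}-Ct\Lambda(x,\theta^2r).$$
Choose first $\theta$ and then $c_0$ small.
\end{proof}

Let
$$u_t(x,r)=\int_0^tP_\tau^r(a\one_{B(x,r)})(x)\,\dd\tau.$$

\begin{lem}\label{lem:af-lower}
For $R\in\D$ and $t>0$, we have $u_t(\cdot,8R)\ge cA_t(\cdot,R)$.
\end{lem}

\begin{proof}
Let $f=a\one_{B(x,r)}$. If $\tau\le c/\Lambda(x,r)$, then by Lemma \ref{lem:short},
$$(f,P_\tau^rf)=\|P_{\tau/2}^rf\|_2^2\ge\frac{(f,P_{\tau/2}^r\one_{B(x,2r)})^2}{V(x,2r)}\ge\frac{\mu(B(x,r))^2}{4V(x,2r)}.$$
Integration in $\tau$ gives
\begin{equation}\label{eq:base}
\int_{B(x,r)}u_t(\cdot,2r)\,\dd\mu\ge cT_t(x,r)\frac{\mu(B(x,r))^2}{V(x,r)}.
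\end{equation}

Let $b\in\{2,4\}$. We insert \eqref{eq:largest} into the definition of $u_{2t}(x,2bR)$, write the levels as $2br$ with $r\le R$, and restrict both time variables to $(0,t)$. For $z,z'\in B(x,r)$ we have $N_{2br}(z,z')\ge ca(z')j(x,r)$ and $B(z',br)\subset B(x,2bR)$. Also, $\int_0^tP_\tau^r(x,B(x,r))\,\dd\tau\ge cT_t(x,r)$ by Lemma \ref{lem:short}. Therefore
\begin{equation}\label{eq:step}
u_{2t}(x,2bR)\ge c\sum_{r\le R}T_t(x,r)j(x,r)\int_{B(x,r)}u_t(\cdot,br)\,\dd\mu.
\end{equation}
With $b=2$, this and \eqref{eq:base} give $u_{2t}(x,4R)\ge c\sum_{r\le R}\eps_t(x,r)^2\phi(r)\ge c\Phi_t(x,R)$. Using \eqref{eq:step} again with $b=4$, we get $u_{4t}(x,8R)\ge cA_t(x,R)$. Now apply \eqref{eq:A-time}.
\end{proof}

If $|x-y|<r$, $z\in B(x,8r)$ and $z'\in B(y,r)$, then $N_{16r}(z,z')\ge ca(z)j(x,r)$. Thus Lemmas \ref{lem:largest} and \ref{lem:af-lower} yield, for $R\in\D\cup\{\infty\}$ and a.e.\ $(x,y)$,
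\begin{equation}\label{eq:lower}
p_t^{16R}(x,y)\ge c\sum_{|x-y|<r\le R}j(x,r)A_t(x,r)\mathop{\rm ess\,inf}_{0<\tau<t}P_\tau^r(y,B(y,r)).
\end{equation}
It remains to bound the last factor for long times.

\begin{lem}\label{lem:long}
For $r\in\D$, $t>0$ and a.e.\ $y$, we have $P_t^r(y,B(y,r))\ge ce^{-Ct\Lambda(y,r)}$.
\end{lem}

\begin{proof}
Let $s=r/256$. Fix $x_0$, put $B=B(x_0,s)$ and $B'=B(x_0,3s)$, and let $y\in B$. Take $\tau_0=c/\Lambda(x_0,s)$ such that $2\tau_0\Lambda(\cdot,s)\le c_0$ on $B'$, and let $n=\lceil t/\tau_0\rceil$. It suffices to prove $P_t^r(y,B')\ge ce^{-Cn}$. By Lemma \ref{lem:short} we may assume $t>\tau_0$. Choose $\rho\in\D$ with $s/(2Kn)<\rho\le s/(Kn)$, where $K$ is a large constant.

Suppose first that $\Lambda(z,\rho)\le2\Lambda(z,s)$ for all $z\in B'$. Then $P_{\tau_0}^\rho1\ge1/2$ a.e.\ on $B'$. By the Markov property at the times $i\tau_0$, with $\bP_y^\rho$-probability at least $2^{-n}$ the process either survives until $n\tau_0$ or visits $M\setminus B'$. By Proposition \ref{prop:local},
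$$P_t^r(y,B')\ge P_t^\rho(y,B')\ge2^{-n}-Ce^{-cKn}\ge2^{-n-1}$$
if $K$ is large enough. This fixes $K$.

Suppose next that $\Lambda(z,\rho)>2\Lambda(z,s)$ for some $z\in B'$. Then
$$\Lambda(z,s)<\Lambda(z,\rho)-\Lambda(z,s)\le Cj(z,\rho)\mu(B(z,s))\le Cn^\nu j(y,8s)\mu(B(y,8s)),$$
so $\eps_{\tau_0}(y,8s)\ge cn^{-\nu}$. We use the last term of \eqref{eq:lower} with $R=16s$. By \eqref{eq:A} and Lemma \ref{lem:short},
$$p_{\tau_0}^r(y,y')\ge cn^{-\nu(k+1)}/m(B),\qquad y'\in B.$$
The function $\psi(x)=(1-|x-x_0|/s)_+$ satisfies $\|\psi\|_2^2\asymp m(B)$ and
$$\E^r(\psi,\psi)\le C\frac{\mu(B(x_0,2r))}{\phi(r)}+\int_BW_r\,\dd m\le C\frac{m(B)}{\tau_0}.$$
Jensen's inequality for the spectral measure of $\psi$ gives
$$(\one_B,P_{t-\tau_0}^r\one_B)\ge(\psi,P_{t-\tau_0}^r\psi)\ge c\,m(B)e^{-Cn}.$$
Hence $P_t^r(y,B)\ge cn^{-\nu(k+1)}e^{-Cn}$, which is enough.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem {\rm\ref{thm:main}}]
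By \eqref{eq:lower} with $R=\infty$ and Lemma \ref{lem:long},
$$p_t(x,y)\ge c\sum_{r>|x-y|}j(x,r)A_t(x,r)e^{-Ct\Lambda(y,r)}.$$
Add the same inequality with $x$ and $y$ interchanged. Since $j(x,r)\asymp j(y,r)$ and $\Lambda(x,r)\asymp\Lambda(y,r)$ for $r>|x-y|$, the result follows from \eqref{eq:A-time}.
\end{proof}

\subsection{Applications}

\subsubsection{Green function}

\begin{cor}\label{cor:green}
For a.e.\ $(x,y)$ with $x\ne y$, as an estimate in $(0,\infty]$,
$$\int_0^\infty p_t(x,y)\,\dd t\asymp\sum_{r>|x-y|}\frac{A_\infty(x,r)+A_\infty(y,r)}{V(x,r)\phi(r)\Lambda(x,r)}.$$
\end{cor}

\begin{proof}
We always have $A_t\le A_\infty$. If $t\Lambda(x,r)\ge c$, then $T_t(z,s)\asymp T_\infty(z,s)$ for $z\in B(x,r)$ and $s\le r$, so $A_t(x,r)\asymp A_\infty(x,r)$. Now integrate \eqref{eq:H} term by term.
\end{proof}

\subsubsection{Recurrence of direct products}

Take $n\ge1$ Dirichlet forms satisfying Assumption \ref{assum} on spaces $M_1,\dots,M_n$, each with its own coefficient. Fix $o_i\in M_i$ and write $V_i(r)$, $\Lambda_i(r)$ for the corresponding quantities at $o_i$. The direct product is the process whose coordinates are independent and are generated by these forms.

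\begin{cor}\label{cor:product}
The direct product is recurrent if
\begin{equation}\label{eq:test}
\sum_{r_1,\dots,r_n\ge1}\frac1{V_1(r_1)\cdots V_n(r_n)\,\big(\Lambda_1(r_1)+\dots+\Lambda_n(r_n)\big)}=\infty,
\end{equation}
and transient otherwise.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and the semigroup property, the heat kernel $\prod_ip_t^{(i)}$ of the product is positive a.e. The product is thus irreducible, and hence recurrent or transient (\cite[Lemma 1.6.4]{FOT11}). Take balls $E_i,F_i\subset M_i$ at positive distance. By Theorem \ref{thm:main}, \eqref{eq:A} and Lemma \ref{lem:near}, there are constants, now depending on all the data, such that on $E_i\times F_i$,
$$c\,\one_{\{t\ge t_0\}}\sum_{r\ge r''}\frac{e^{-Ct\Lambda_i(r)}}{V_i(r)}\le p_t^{(i)}\le C\sum_{r\ge r'}\frac{e^{-ct\Lambda_i(r)}}{V_i(r)},\qquad t>0.$$
Multiply over $i$ and integrate in $t$. By doubling, the convergence of the series in \eqref{eq:test} does not depend on its lower limit. Hence the potential of $\one_{F_1\times\dots\times F_n}$ is infinite on $E_1\times\dots\times E_n$ if \eqref{eq:test} holds, and is positive and finite there otherwise.
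\end{proof}

For example, let $M_i=\R^{d_i}$, $\phi_i(r)=r^{\beta_i}$ for $r\ge1$, and $a_i(x)\asymp(1+|x|)^{q_i}$ with $-d_i<q_i<\beta_i$. Then $\Lambda_i(r)\asymp r^{q_i-\beta_i}$ for $r\ge1$, and the sums in the last display are comparable to $t^{-d_i/(\beta_i-q_i)}$ for large $t$. The product is therefore recurrent if and only if
$$\sum_{i=1}^n\frac{d_i}{\beta_i-q_i}\le1.$$
For $n=1$ this agrees with the criterion in \cite[Section 3.4.1]{S21}. The sufficient condition in \cite[Section 3.4.2]{S21} covers products with a transient factor, whereas \eqref{eq:test} also decides the products of recurrent factors.

\subsubsection{Coefficients with regular averages}

The estimate simplifies if the first term of $\Lambda$ dominates, that is, if for some $C_1>1$,
\begin{equation}\label{eq:regular}
\Lambda(x,r)\le C_1j(x,r)\mu(B(x,r)),\qquad x\in M,\ r\in\D.
\end{equation}
This holds, for instance, for every Muckenhoupt $A_1$ weight on $\R^d$. It implies $\Lambda(x,2r)\le\vartheta\Lambda(x,r)$ with $\vartheta=1-C_1^{-1}$, so we can define
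$$\rho_t(x)=\min\{r\in\D: t\Lambda(x,r)\le1\}.$$

\begin{cor}\label{cor:regular}
Under \eqref{eq:regular}, for $t>0$ and a.e.\ $(x,y)$ with $x\ne y$,
$$p_t(x,y)\asymp t\int\phi(\rho_t(z))\,j\big(z,\rho_t(z)+|x-z|\big)\,j\big(z,\rho_t(z)+|y-z|\big)\,\mu(\dd z),$$
where the constants also depend on $C_1$.
\end{cor}

\begin{proof}
Write $\rho=\rho_t$. We have $t\Lambda(x,\rho(x))\asymp1$ and $\eps_t\asymp1\wedge t\Lambda$. The geometric decay of $\Lambda$ in $r$ and its moderateness in $x$ give $\rho(z)\le C(\rho(x)+|x-z|)$, and $\rho(z)\asymp\rho(x)$ if $|x-z|<\rho(x)$. Choose $k$ with $\vartheta^k\le1/8$. Then $\Phi_t(z,r)\asymp\phi(r\wedge\rho(z))$. By \eqref{eq:A}, $A_t(x,r)\asymp\phi(r)$ for $r\le\rho(x)$. Also $S_t(x,\rho(x))\asymp\phi(\rho(x))$. Summing $S_t(x,s)$ over $\rho(x)\le s\le r$, we thus find
\begin{equation}\label{eq:A-regular}
A_t(x,r)\asymp t\int_{B(x,r)}\phi(\rho(z))\,j(x,\rho(x)+|x-z|)\,\mu(\dd z),\qquad r\ge\rho(x).
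\end{equation}

Consider the part of $H_{Ct}$ or $H_{t/C}$ containing $A(x,r)$. The terms with $r<\rho(x)$, if any, sum to at most a constant times the term with $r=\rho(x)$. In the other terms the exponential factor is comparable to $1$. The same applies to $y$, so
\begin{equation}\label{eq:p-regular}
p_t(x,y)\asymp\sum_{r\ge R}(A_t(x,r)+A_t(y,r))j(x,r),\qquad R=\rho(x)+\rho(y)+|x-y|.
\end{equation}
Insert \eqref{eq:A-regular} and sum over $r$ first. With $r_x=\rho(z)+|x-z|$ and $r_y=\rho(z)+|y-z|$, the resulting factor in the integrand is comparable to $(j(z,r_x)+j(z,r_y))j(z,r_x\vee r_y)\asymp j(z,r_x)j(z,r_y)$.
\end{proof}

In the following examples $\phi(r)=r^\alpha$.

\begin{exam}
On $\R^d$, let $a(x)\asymp(1+|x|)^q$ with $-d<q<\alpha$. The average of $a$ over $B(x,r)$ is comparable to $(1+|x|+r)^q$. Hence \eqref{eq:regular} holds and $\rho_t(x)^\alpha\asymp t\ell(x)^q$, where $\ell(x)=1+|x|+t^{1/(\alpha-q)}$. We claim that
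\begin{equation}\label{eq:power}
p_t(x,y)\asymp\frac{\rho_t(x)^\alpha+\rho_t(y)^\alpha}{(\rho_t(x)+\rho_t(y)+|x-y|)^{d+\alpha}}.
\end{equation}
The lower bound follows from \eqref{eq:p-regular}, as $A_t(x,r)\ge c\rho_t(x)^\alpha$ there. If $q\ge0$, then \eqref{eq:A-regular} gives $A_t(x,r)\le Ct(\ell(x)+r)^q$, and the upper bound follows since $R\le C(\ell(x)+\ell(y))$. If $q<0$, we split the integral \eqref{eq:A-regular} at $|z-x|=\ell(x)/2$ and get
$$A_t(x,r)\le C\rho_t(x)^\alpha+Ct^2\ell(0)^q\ell(x)^{q-\alpha}\le C\rho_t(x)^\alpha,$$
which again suffices.
\end{exam}

\begin{exam}
Formula \eqref{eq:power} can fail even for a bounded continuous coefficient. On $\R^d$, let $|e|=4$, $0<q<\alpha$, and $a(z)=(1\wedge|z|\wedge|z-e|)^q$ a.e. Then \eqref{eq:regular} holds. Let $t\le1$ and $\ell=t^{1/(\alpha-q)}$, so that $\rho_t(z)^\alpha\asymp t(\ell^q+a(z))$. For $|x|\le\ell$ and $|y-e|\le\ell$, Corollary \ref{cor:regular} gives
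$$p_t(x,y)\asymp t^2\int_\ell^2s^{2q-\alpha-1}\,\dd s\asymp\begin{cases}t^{\alpha/(\alpha-q)},&q<\alpha/2,\\ t^2\log(2/t),&q=\alpha/2,\\ t^2,&q>\alpha/2.\end{cases}$$
Only the first case agrees with \eqref{eq:power}. This is a transition from one big jump to two, like the one found in \cite{CKSV22}.
\end{exam}

\begin{exam}
On ${\mathbb Z}^d$ with counting measure, let $a$ be a positive stationary ergodic field with finite mean. We do not assume \eqref{eq:regular}. By the ergodic theorem, almost surely $\mu(B(0,r))\asymp r^d$ and $\Lambda(0,r)\asymp r^{-\alpha}$ for all large $r$. Theorem \ref{thm:main} and \eqref{eq:A} then show that, almost surely, $p_t(0,y)\asymp t^{-d/\alpha}$ for all large $t$ and $0<|y|\le t^{1/\alpha}$. No higher moment and no negative moment is needed.
\end{exam}

\section{Proof of Proposition \ref{prop:af}}\label{sect:af}

Fix $t>0$ and drop it from the notation. In this section $G^r$ stands for $G_{1/t}^r$. By Lemma \ref{lem:largest}, $G^r$ increases with $r$ and
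\begin{equation}\label{eq:recursion}
G^Rf\le\sum_{r\le R}G^rN_rG^rf,\qquad f\ge0.
\end{equation}
We use smoothed versions of $\eps$, $\Phi$ and $S$:
\begin{gather*}
\tilde\eps_r(x)=T(x,r)j(x,r)\int\omega_r(x,z)\,\mu(\dd z),\qquad\tilde\Phi_R=\sum_{r\le R}\tilde\eps_r^{\,k}\phi(r),\\
\tilde S_r(x)=T(x,r)j(x,r)\int\omega_r(x,z)\tilde\Phi_r(z)\,\mu(\dd z).
\end{gather*}
By \eqref{eq:lambda}, $\tilde\eps_r\le C$. The functions $\tilde\eps_r$ and $\tilde S_r$ are $r$-moderate with uniform constants.

\subsection{Estimates on average}

The next inequality allows us to absorb the nonlinear terms in \eqref{eq:recursion}.

\begin{lem}\label{lem:sum}
Let $p>1$ and $1-1/p<\beta\le1$. If $e_r\ge0$ and $0\le h_r\le(C\phi(r))\wedge Y$ for $r\le R$, then
$$\sum_{r\le R}e_rh_r^\beta\phi(r)^{1-\beta}\le C_{p,\beta}\Big(\sum_{r\le R}e_r^p\phi(r)\Big)^{1/p}Y^{1-1/p}.$$
\end{lem}

\begin{proof}
Let $\gamma=\beta p/(p-1)>1$. Since $\phi$ grows geometrically along $\D$,
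$$\sum_{r\le R}(h_r/\phi(r))^\gamma\phi(r)\le C\sum_r\min\{\phi(r),Y^\gamma\phi(r)^{1-\gamma}\}\le CY.$$
Apply the H\"older inequality with the weights $\phi(r)$.
\end{proof}

\begin{lem}\label{lem:average}
If $w$ is $r$-moderate, then for all $z\in M$,
\begin{align}
j(z,r)\int_{B(z,r)}G^r(aw)\,\dd m&\le Cw(z)\tilde\eps_r(z),\label{eq:av-m}\\
j(z,r)\int_{B(z,r)}G^r(aw)\,\dd\mu&\le Cw(z)\tilde S_r(z)/T(z,r).\label{eq:av-mu}
\end{align}
\end{lem}

\begin{proof}
The function $g=\omega_r(z,\cdot)/(wT(\cdot,r))$ is $r$-moderate, and $\one_{B(z,r)}\le Cw(z)T(z,r)g$. By symmetry and Lemma \ref{lem:weight},
$$\int_{B(z,r)}G^r(aw)\,\dd m\le Cw(z)T(z,r)(aw,G^rg)\le Cw(z)T(z,r)\int\omega_r(z,\cdot)\,\dd\mu.$$
This is \eqref{eq:av-m}.

We next show that if $w_1,w_2$ are $R$-moderate and $\int w_1w_2\,\dd\mu<\infty$, then
\begin{equation}\label{eq:bilinear}
I:=(aw_1,G^R(aw_2))\le C\int w_1w_2\tilde\Phi_R\,\dd\mu.
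\end{equation}
Put $h_{i,r}=G^r(aw_i)/w_i$. For $r\le R$ we have $h_{i,r}\le(C\phi(r))\wedge h_{i,R}$ by Lemma \ref{lem:weight}. Moreover, $I=\int w_1w_2h_{i,R}\,\dd\mu<\infty$ for both $i=1$ and $i=2$. By \eqref{eq:recursion}, \eqref{eq:N} and \eqref{eq:av-m},
$$I\le\sum_{r\le R}(G^r(aw_1),N_rG^r(aw_2))\le C\int w_1w_2\sum_{r\le R}\tilde\eps_r(h_{1,r}+h_{2,r})\,\dd\mu.$$
Lemma \ref{lem:sum} with $p=k$ and $\beta=1$, followed by the H\"older inequality, gives
$$I\le C\sum_{i=1}^2\int w_1w_2\tilde\Phi_R^{1/k}h_{i,R}^{1-1/k}\,\dd\mu\le C\Big(\int w_1w_2\tilde\Phi_R\,\dd\mu\Big)^{1/k}I^{1-1/k}.$$
This proves \eqref{eq:bilinear}. Taking $R=r$, $w_1=\omega_r(z,\cdot)/w$ and $w_2=w$, we obtain \eqref{eq:av-mu}.
\end{proof}

\subsection{Pointwise estimate}

\begin{proof}[Proof of Proposition {\rm\ref{prop:af}}]
Put $h_r=G^r(aw)/w$, so that $h_r\le(C\phi(r))\wedge h_R$ for $r\le R$. By \eqref{eq:N} and Lemma \ref{lem:average},
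$$N_rG^r(aw)\le Caw\tilde\eps_r+Cw\tilde S_r/T(\cdot,r).$$
We apply $G^r$ and use Lemma \ref{lem:weight}. The second term contributes at most $Cw\tilde S_r$. For the first, let $\beta=(2k+1)/(2k+2)$. The H\"older inequality gives
$$G^r(aw\tilde\eps_r)\le\big(G^r(aw)\big)^\beta\big(G^r(aw\tilde\eps_r^{\,1/(1-\beta)})\big)^{1-\beta}\le Cw\tilde\eps_rh_r^\beta\phi(r)^{1-\beta}.$$
Hence, by \eqref{eq:recursion} and Lemma \ref{lem:sum} with $p=k+1$,
$$h_R\le C\sum_{r\le R}\tilde S_r+C\Big(\sum_{r\le R}\tilde\eps_r^{\,k+1}\phi(r)\Big)^{1/(k+1)}h_R^{k/(k+1)}.$$
Since $h_R<\infty$, Young's inequality yields
\begin{equation}\label{eq:smoothed}
h_R\le C\sum_{r\le R}\big(\tilde S_r+\tilde\eps_r^{\,k+1}\phi(r)\big).
\end{equation}

It remains to remove the smoothing. We have
$$\omega_r(x,\cdot)\le C\sum_{i\ge0}2^{-(3\nu+1)i}\one_{B(x,2^ir)},\qquad T(x,r)j(x,r)\le C2^{\nu i}T(x,2^ir)j(x,2^ir).$$
Together with Jensen's inequality, these give for $p\in\{k,k+1\}$,
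$$\tilde\eps_r(x)^p\le C\sum_{i\ge0}2^{-(2\nu+1)i}\eps(x,2^ir)^p.$$
The case $p=k+1$ and \eqref{eq:A} show that $\sum_{r\le R}\tilde\eps_r(x)^{k+1}\phi(r)\le CA^*(x,R)$. The case $p=k$ shows that $\tilde\Phi_r\le C\sum_{l\ge0}2^{-(2\nu+1)l}\Phi(\cdot,2^lr)$. Since $\Phi$ increases with the radius, it follows that
$$\tilde S_r(x)\le C\sum_{i,l\ge0}2^{-(3\nu+1)i-(2\nu+1)l+\nu(i+l)}S(x,2^{i+l}r)\le C\sum_{i\ge0}2^{-(\nu+1)i}S(x,2^ir).$$
Thus $\sum_{r\le R}\tilde S_r(x)\le CA^*(x,R)$ as well, and \eqref{eq:smoothed} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK09} M.~T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper bounds for jump processes and the first exit time, \emph{J. Reine Angew. Math.} \textbf{626} (2009), 135--157.

\bibitem{BL02} R.~F. Bass and D.~A. Levin, Transition probabilities for symmetric jump processes, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 2933--2953.

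\bibitem{BGPW14} A. Bendikov, A. Grigor'yan, Ch. Pittet and W. Woess, Isotropic Markov semigroups on ultra-metric spaces, \emph{Russian Math. Surveys} \textbf{69} (2014), 589--680.

\bibitem{CKW20} X. Chen, T. Kumagai and J. Wang, Random conductance models with stable-like jumps: heat kernel estimates and Harnack inequalities, arXiv:1808.02178.

\bibitem{CK03} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for stable-like processes on $d$-sets, \emph{Stochastic Process. Appl.} \textbf{108} (2003), 27--62.

\bibitem{CK08} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for jump processes of mixed types on metric measure spaces, \emph{Probab. Theory Related Fields} \textbf{140} (2008), 277--317.

\bibitem{CKW21} Z.-Q. Chen, T. Kumagai and J. Wang, Stability of heat kernel estimates for symmetric non-local Dirichlet forms, \emph{Mem. Amer. Math. Soc.} \textbf{271} (2021), no.~1330.

\bibitem{CKSV22} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek, Heat kernel estimates for Dirichlet forms degenerate at the boundary, arXiv:2211.08606.

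\bibitem{CKSV26} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek, Dirichlet heat kernel estimates for Markov processes with jump kernels blowing up at the boundary, arXiv:2611.30172.

\bibitem{D89} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{FOT11} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GHH18} A. Grigor'yan, E. Hu and J. Hu, Two-sided estimates of heat kernels of jump type Dirichlet forms, \emph{Adv. Math.} \textbf{330} (2018), 433--515.

\bibitem{Me75} P.-A. Meyer, Renaissance, recollements, m\'elanges, ralentissement de processus de Markov, \emph{Ann. Inst. Fourier} \textbf{25} (1975), 465--497.

\bibitem{M26} M. Murugan, A simplified characterization of stable-like heat kernel estimates, arXiv:2602.06388.

\bibitem{OU15} H. \^Okura and T. Uemura, On the recurrence of symmetric jump processes, \emph{Forum Math.} \textbf{27} (2015), 3269--3300.

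\bibitem{S21} Y. Shiozawa, Transience of symmetric non-local Dirichlet forms, arXiv:2101.03442.

\bibitem{SU14} Y. Shiozawa and T. Uemura, Explosion of jump-type symmetric Dirichlet forms on $\R^d$, \emph{J. Theoret. Probab.} \textbf{27} (2014), 404--432.

\bibitem{SW20} Y. Shiozawa and J. Wang, Compactness of semigroups generated by symmetric non-local Dirichlet forms with unbounded coefficients, arXiv:2005.05590.

\end{thebibliography}

\end{document}
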